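\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large ON NON-UNIQUENESS AND GENERIC UNIQUENESS IN RECOVERING STURM--LIOUVILLE-TYPE OPERATORS WITH DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The potential in the expression $-y''(x)+q(x)y(x-a),$ $0<x<\pi,$ is known to be determined by two
spectra when $a\ge2\pi/5.$ For $a<2\pi/5,$ Djuri\'c and Buterin found counterexamples under the Dirichlet and under
the Neumann condition at zero. We show that no choice and no number of boundary conditions restores uniqueness: for
each $a\in(0,2\pi/5),$ there is an explicit infinite family of real $C^\infty$-potentials with the same monodromy
matrix. We then decide, for every delay and every Dirichlet, Neumann or Robin condition at zero, whether two spectra
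determine a {\it generic} potential in the sense of Baire. In the Neumann and Robin cases they do for all
$a\in(0,\pi).$ In the Dirichlet case they do if and only if $a\ge\pi/3,$ while three spectra suffice for all~$a.$

\bigskip
{\large\bf 1. Introduction}
\bigskip

By Borg's theorem \cite{B}, the potential of the Sturm--Liouville equation $-y''+q(x)y=\lambda y$ on a finite interval
is determined by the spectra of two problems sharing one boundary condition. The corresponding question for equations
with a constant delay goes back to \cite{Pik} and has been studied actively (see \cite{FY,BuY,BoY,PVV,DV,DB1,DB2,DB3,BV}
and references therein).

Fix $a\in(0,\pi),$ and let ${\cal Q}$ be the space of complex-valued functions $q\in L_2(0,\pi)$ vanishing on $(0,a).$
For $h\in{\mathbb C}\cup\{\infty\}$ and $j=0,1,$ let ${\cal L}_{h,j}(a,q)$ be the boundary value problem
\begin{equation}\label{eq}
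-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
\end{equation}
\begin{equation}\label{bc}
y'(0)-hy(0)=y^{(j)}(\pi)=0,
\end{equation}
where $h=\infty$ stands for the condition $y(0)=0.$ Eigenvalues are counted with their multiplicities as zeros of the
characteristic function. The parameters $a$ and $h$ are assumed to be known.

\medskip
{\bf Inverse Problem 1.} Recover $q\in{\cal Q}$ from the spectra of ${\cal L}_{h,0}(a,q)$ and ${\cal L}_{h,1}(a,q).$

\medskip
Potentials with the same pair of spectra are called iso-bispectral. For $a\ge\pi/2,$ the characteristic functions
depend on $q$ linearly and the solution is unique (see, e.g., \cite{BuY}). Uniqueness was extended to
$a\in[2\pi/5,\pi/2)$ in \cite{BoY} for the Dirichlet condition at zero and in \cite{PVV} for the Robin condition. For
arbitrary $a,$ the zero potential is determined by its spectra \cite{FY}.

Djuri\'c and Buterin \cite{DB1} discovered that uniqueness fails for $h=\infty$ and $a\in[\pi/3,2\pi/5).$ They later
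treated $h=0$ in the same range \cite{DB2}, and both $h=\infty$ and $h=0$ for $a\in(0,\pi/3)$ \cite{DB3}. For Dirac
operators, see \cite{DVo}. The one-parameter families in \cite{DB1,DB2,DB3} are built from an eigenfunction of an
integral operator, and the construction depends on the condition at zero. The smoothest of them lies in $W_2^1$ and
requires $h=\infty,$ $a\in(\pi/3,2\pi/5).$ Remark~1 in \cite{DB1} asks for which delays and boundary conditions
uniqueness holds. The paper \cite{DB2} asks for smoother examples and for classes of potentials in which uniqueness
survives when $a<2\pi/5.$

Here we construct, for every $a<2\pi/5,$ real $C^\infty$-potentials that are isospectral under {\it all} two-point
boundary conditions simultaneously. Next, we find out when non-uniqueness is exceptional. For every finite $h$ and
every delay, however small, it occurs only on a set of the first category. For $h=\infty,$ the same is true when
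$a\ge\pi/3,$ but for $a<\pi/3$ uniqueness fails on a nonempty open set. Thus, the Dirichlet case has a second critical
delay, $\pi/3,$ and the Neumann and Robin cases do not.

The results are stated in Section~2, and Theorem~1 is proved in Section~3. Section~4 reduces Inverse Problem~1 to a
nonlinear equation. Theorems~2 and~3 are proved in Sections~5 and~6.

\bigskip
{\large\bf 2. The main results}
\bigskip

A solution of (\ref{eq}) is determined by $y(0)$ and $y'(0).$ The {\it monodromy matrix} of (\ref{eq}) is the matrix,
depending on $\lambda,$ of the linear map $(y(0),y'(0))\mapsto(y(\pi),y'(\pi)).$

Let $a\in(0,2\pi/5),$ and let $n$ be any positive integer with $a<2\pi/(5n).$ Choose $\varepsilon\in(0,a/4]$ so that
$nl\le\pi,$ where $l:=5a/2+2\varepsilon.$ Take a real function $\zeta\in C_0^\infty(0,\varepsilon)$ with
$\int\zeta(x)\,dx=1$ and extend it by zero. For $\beta\in{\mathbb C}$ and $\alpha\in{\mathbb C}^n,$ put
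\begin{equation}\label{fam}
\begin{gathered}
r_\beta(x)=\zeta'(x-a)+\beta\zeta\Big(x-\frac{3a}2\Big)-\beta\zeta(x-2a-\varepsilon)
-\zeta'\Big(x-\frac{5a}2-\varepsilon\Big),\\
q_\alpha(x)=\sum_{\nu=1}^n r_{\alpha_\nu}(x-(\nu-1)l).
\end{gathered}
\end{equation}
The potentials $q_\alpha$ are pairwise distinct, belong to $C_0^\infty(a,\pi)$ and are real for
$\alpha\in{\mathbb R}^n.$

\medskip
{\bf Theorem 1. }{\it The monodromy matrix of equation (\ref{eq}) with $q=q_\alpha$ is independent of $\alpha.$ Hence,
so is the spectrum under any boundary conditions that are linear and homogeneous in $y(0),$ $y'(0),$ $y(\pi),$
$y'(\pi).$}

\medskip
In particular, for each $h\in{\mathbb C}\cup\{\infty\},$ two spectra determine {\it every} potential if and only if
$a\ge2\pi/5,$ and additional spectra do not lower this bound.

We say that some spectral data {\it determine a generic potential} if there is a dense $G_\delta$-subset of ${\cal Q}$
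none of whose elements shares these data with any other element of the whole space~${\cal Q}.$

\medskip
{\bf Theorem 2. }{\it Let $a\in(0,\pi),$ $h\in{\mathbb C}$ and $j\in\{0,1\}.$ Each of the following data determine a
generic potential:

(i) the two spectra of ${\cal L}_{h,0}(a,q)$ and ${\cal L}_{h,1}(a,q);$

(ii) the three spectra of ${\cal L}_{\infty,0}(a,q),$ ${\cal L}_{\infty,1}(a,q)$ and ${\cal L}_{h,j}(a,q).$}

\medskip
The proof of (ii) uses only one number found from the third spectrum, namely, the value of its characteristic function
at $\lambda=0.$ The next theorem says exactly when the third spectrum can be dropped.

\medskip
{\bf Theorem 3. }{\it The spectra of ${\cal L}_{\infty,0}(a,q)$ and ${\cal L}_{\infty,1}(a,q)$ determine a generic
potential if and only if $a\ge\pi/3.$ Moreover, for $a<\pi/3$ and any $\delta\in(0,1),$ the ball $\|q\|<\delta$
contains a nonempty open subset of ${\cal Q}$ each element of which is iso-bispectral to a potential of norm greater
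than $1/\delta.$}

\medskip
Thus, for $a<\pi/3,$ the theorem of \cite{FY} on the zero potential does not extend to any neighborhood of zero.

\medskip
{\bf Remark 1.} It was noticed in Remark~2 of \cite{DB1} (see also \cite{BV}) that in the Neumann case the integral of
$q$ enters the characteristic functions as a separate parameter, whereas in the Dirichlet case it does not. This single
number accounts for the difference between Theorem~2(i) and Theorem~3. We do not know whether, for $h=\infty$ and
$a<\pi/3,$ the potentials that are not determined by two spectra are dense in ${\cal Q}.$

\bigskip
{\large\bf 3. Proof of Theorem 1}
\bigskip

Throughout the rest of the paper,
$$
b=\frac a2,\quad L=\pi-a,\quad p(x)=q(x+a),\quad \rho^2=\lambda,\quad S(x)=\frac{\sin\rho x}\rho.
$$
We identify $q\in{\cal Q}$ with $p\in H:=L_2(0,L).$ For $k\ge1,$ put
$$
\Omega_k=\{x\in(0,L)^k:\ d_\nu:=x_{\nu+1}-x_\nu-a>0,\ 1\le\nu<k\}.
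$$
This set is empty when $ka\ge\pi,$ so all sums over $k$ below are finite. For a function $\theta$ on $\Omega_k,$ write
$$
[\theta](p)=\int_{\Omega_k}\theta(x)p(x_1)\cdots p(x_k)\,dx.
$$

Let $\varphi$ and $\psi$ solve the free equation $-y''=\lambda y$ on ${\mathbb R}.$ The solution of (\ref{eq}) with the
same initial values as $\psi$ satisfies
$$
y(x)=\psi(x)+\int_0^{\max\{x-a,0\}}S(x-a-t)p(t)y(t)\,dt.
$$
Iterating this equation, we obtain
\begin{equation}\label{T}
T(\varphi,\psi):=\int_0^L\varphi(x)p(x)y(x)\,dx=\sum_{k\ge1}\big[\varphi(x_k)S(d_{k-1})\cdots S(d_1)\psi(x_1)\big](p),
\end{equation}
\begin{equation}\label{end}
y^{(j)}(\pi)=\psi^{(j)}(\pi)+T(\varphi_j,\psi),\quad \varphi_0(x):=S(L-x),\quad \varphi_1(x):=\cos\rho(L-x).
\end{equation}

The potential $q_\alpha$ vanishes on $(nl,\pi)$ and on the initial part of length $a$ of each segment
$[(\nu-1)l,\nu l].$ On each of these segments, equation (\ref{eq}) therefore involves only the values of $y$ on that
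segment, and the monodromy matrix is the product of the matrices of the segments. Formulae (\ref{T}) and (\ref{end})
also hold with $l$ in place of $\pi.$ So it suffices to show that $T(\varphi,\psi)$ is independent of $\beta$ for all
$\varphi,$ $\psi$ when
$$
p(x)=\zeta'(x)+\beta\zeta(x-b)-\beta\xi(x)-\xi'(x-b),\quad \xi(x):=\zeta(x-a-\varepsilon).
$$

The four summands are supported in the intervals
$$
(0,\varepsilon),\quad (b,b+\varepsilon),\quad (2b+\varepsilon,2b+2\varepsilon),\quad (3b+\varepsilon,3b+2\varepsilon).
$$
Since $2\varepsilon\le b,$ points of the same or of neighboring intervals are less than $a$ apart. All other distances
lie in $(a,2a).$ Hence, the terms with $k\ge3$ in (\ref{T}) vanish, and the term with $k=2$ contains only the pairs of
summands $(1,3),$ $(2,4)$ and $(1,4).$ Thus, $T(\varphi,\psi)=T_0+\beta T_1,$ where $T_0$ is independent of $\beta$
and, with $d=t-s-a,$
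\begin{align*}
T_1={}&\int\zeta(s)\varphi(s+b)\psi(s+b)\,ds-\int\xi(t)\varphi(t)\psi(t)\,dt\\
&-\iint\zeta'(s)\xi(t)\varphi(t)S(d)\psi(s)\,ds\,dt-\iint\zeta(s)\xi'(t)\varphi(t+b)S(d)\psi(s+b)\,ds\,dt.
\end{align*}
We integrate by parts in the double integrals, using the identities
$$
\frac\partial{\partial s}\big(S(d)\psi(s)\big)=-\psi(s-d),\quad
\frac\partial{\partial t}\big(\varphi(t+b)S(d)\big)=\varphi(t+b+d).
$$
Since $\int\zeta=\int\xi=1,$ this gives, with $\tau=t-s-b=b+d,$
$$
T_1=\iint\zeta(s)\xi(t)\Big(\psi(s+b)\big(\varphi(t-\tau)+\varphi(t+\tau)\big)
-\varphi(t)\big(\psi(s+b+\tau)+\psi(s+b-\tau)\big)\Big)ds\,dt.
$$
Every free solution satisfies $\varphi(t-\tau)+\varphi(t+\tau)=2\varphi(t)\cos\rho\tau.$ So the integrand vanishes
identically, and $T_1=0.$ $\hfill\Box$

\bigskip
{\large\bf 4. The characteristic functions and the main equation}
\bigskip

We use the bilinear pairing $\la u,v\ra=\int_0^Lu(x)v(x)\,dx.$ Gradients and transposes (marked by an asterisk) refer
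to this pairing, and $W_2^n$ means $W_2^n[0,L].$ Elements of $H$ are extended by zero to ${\mathbb R},$ and
$$
P_p(x)=\int_{-\infty}^xp(t)\,dt,\quad K_p(x)=\int_x^\infty p(t)\,dt,\quad \omega(p)=\la p,1\ra.
$$
For $g\in H,$ let $g_n$ be its $n$-fold primitive starting at zero.

Put $\sigma=1,$ $\eta=2h,$ $\psi_h(x)=\cos\rho x+hS(x)$ if $h\in{\mathbb C},$ and $\sigma=-1,$ $\eta=0,$
$\psi_h(x)=S(x)$ if $h=\infty.$ By (\ref{end}), the characteristic function of ${\cal L}_{h,j}(a,q)$ is
\begin{equation}\label{char}
\Delta_{h,j}(\lambda)=\psi_h^{(j)}(\pi)+T(\varphi_j,\psi_h).
\end{equation}
For $g\in H,$ $k\ge2$ and $x\in\Omega_k,$ define
$$
G(s)=\int_{-d_1/2}^{d_1/2}\!\!\cdots\int_{-d_{k-1}/2}^{d_{k-1}/2}g(s+t_1+\ldots+t_{k-1})\,dt_{k-1}\ldots dt_1,
\quad s_\pm=\frac{x_k\pm x_1}2,
$$
$$
\kappa_k^g(x)=G(s_+)+\sigma G(s_-)+\eta\int_{s_-}^{s_+}G(s)\,ds.
$$
The argument of $g$ here lies between $(k-1)b$ and $x_k-(k-1)b.$ Hence, $\kappa_k^g$ depends only on the restriction
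of $g$ to $(b,L-b).$ For example,
\begin{equation}\label{k2}
\begin{aligned}
\kappa_2^g(x)={}&g_1(x_2-b)-g_1(x_1+b)+\sigma\big(g_1(x_2-x_1-b)-g_1(b)\big)\\
&+\eta\big(g_2(x_2-b)-g_2(x_1+b)-g_2(x_2-x_1-b)+g_2(b)\big).
\end{aligned}
\end{equation}

Let $X_k^r,$ $r\ge1,$ be the Banach space of functions in $W_2^r(\Omega_k)\cap C^{r-1}(\overline\Omega_k)$ that vanish
on all faces $d_\nu=0.$ The function $\kappa_k^g$ vanishes on these faces. It is a finite linear combination of
compositions of $g_{k-1}$ and $g_k$ with affine functions of $x.$ Composition with a nonconstant affine function is
bounded from $H$ to $L_2(\Omega_k),$ and constant ones give constant terms. Therefore,
\begin{equation}\label{reg}
g\mapsto\kappa_k^g\quad\text{is bounded from $W_2^n$ to $X_k^{n+k-1}$ for all $n\ge0,$ $k\ge2.$}
\end{equation}
In particular, the formula
\begin{equation}\label{W}
\la W(p),g\ra=\la p,g+\eta g_1\ra+\sum_{k\ge2}[\kappa_k^g](p),\quad g\in H,
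\end{equation}
defines a continuous polynomial map $W=W_h:H\to H.$ Up to the shift of the argument, $W_\infty(p)$ and $W_0(p)$
generalize the functions $w_0$ and $w_1$ of \cite{DB1} to all delays.

\medskip
{\bf Lemma 1. }{\it Potentials $p$ and $\tilde p$ are iso-bispectral if and only if $W(p)=W(\tilde p)$ and
$\omega(p)=\omega(\tilde p).$ For $h=\infty,$ one has $\omega(p)=\la W(p),1\ra,$ so the second condition follows from
the first.}

\medskip
{\it Proof.} The function $\Delta_{h,j}$ is entire of order at most $1/2.$ By (\ref{T}),
$T(\varphi_j,\psi_h)=O(e^{|\rho|L})$ as $\lambda\to-\infty,$ and so $\Delta_{h,j}(\lambda)/\psi_h^{(j)}(\pi)\to1.$ By
Hadamard's theorem, $\Delta_{h,j}$ is determined by its zeros. Since $\varphi_0,$ $\varphi_1$ form a basis of free
solutions, specifying the two spectra is equivalent to specifying $T(e^{i\rho x},\psi_h)$ for all $\rho\ne0.$

For $g(x)=e^{2i\rho x},$ we have $G(s)=S(d_1)\cdots S(d_{k-1})e^{2i\rho s}.$ Comparing (\ref{T}) with (\ref{W}), we get
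$$
\sigma\omega(p)+\la W(p),e^{2i\rho x}\ra=
\begin{cases}2T(e^{i\rho x},\psi_h),& h\in{\mathbb C},\\ 2i\rho T(e^{i\rho x},\psi_h),& h=\infty.\end{cases}
$$
The left-hand side determines $\omega(p)$ by the Riemann--Lebesgue lemma, and then it determines $W(p).$ The last
assertion follows on taking $\rho=0.$ $\hfill\Box$

\medskip
Let $A_p$ be the Fr\'echet derivative of $W$ at $p.$ We call $p$ {\it regular} if $A_p$ is invertible, and denote the
set of regular $p$ by ${\cal R}.$ By (\ref{W}),
$$
A_p^*g=g+\eta g_1+C_pg,\quad C_pg:=\sum_{k\ge2}\nabla[\kappa_k^g](p).
$$

{\bf Lemma 2. }{\it (a) For $r=1,2,$ the map $\theta\mapsto\nabla[\theta](p)$ is bounded from $X_k^r$ to $W_2^r.$ Hence,
$C_p$ is bounded from $H$ to $W_2^1$ and from $W_2^1$ to $W_2^2.$ These operators are continuous polynomials in~$p.$

(b) Up to a compact operator from $W_2^1$ to $H,$
\begin{equation}\label{symb}
(C_pg)''(x)=P_p(x-a)g'(x-b)-K_p(x+a)g'(x+b).
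\end{equation}

(c) The operator $A_p-I$ is compact, and $0\in{\cal R}.$ For each $p\in H,$ one has $zp\in{\cal R}$ for all $z$
outside a closed discrete subset of ${\mathbb C}.$ Thus, ${\cal R}$ is open and dense.

(d) For $p\in{\cal R},$ the operator $(A_p^*)^{-1}$ preserves $W_2^1$ and $W_2^2,$ and $(A_p^*)^{-1}-I$ is compact in
$W_2^1.$}

\medskip
{\it Proof.} (a) Extend $\theta$ and its derivatives by zero to $(0,L)^k.$ The gradient is the function
$$
v(x)=\sum_{\mu=1}^k\int\theta\big|_{x_\mu=x}\prod_{\nu\ne\mu}p(x_\nu)\,dx_\nu.
$$
Since $\theta$ vanishes on the faces, $v'$ is given by the same formula with $\partial_\mu\theta$ in place of $\theta.$
The second differentiation also picks up the jumps of $\partial_\mu\theta$ at the faces $d_{\mu-1}=0$ and $d_\mu=0$:
\begin{equation}\label{v2}
v''(x)=\sum_{\mu=1}^k\int\partial_\mu^2\theta\big|_{x_\mu=x}\prod_{\nu\ne\mu}p(x_\nu)\,dx_\nu
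+p(x-a)v_-(x)+p(x+a)v_+(x),
\end{equation}
where $|v_\pm(x)|\le{\rm const}\,\|\theta\|_{C^1}\|p\|^{k-2}.$ Now (a) follows from the Cauchy--Schwarz inequality and
(\ref{reg}).

(b) The embedding $W_2^1\subset C[0,L]$ is compact, so we may drop all terms whose $H$-norm is $O(\|g\|_{C[0,L]}).$ By
(a) and (\ref{reg}), these include all terms with $k\ge3.$ For $k=2,$ they include the last two terms in (\ref{v2})
and the contribution of the second line of (\ref{k2}). What remains is the right-hand side of (\ref{symb}) plus
$$
\sigma\int_b^L\big(p(x+s+b)+p(x-s-b)\big)g'(s)\,ds,
$$
which is a Hilbert--Schmidt operator applied to $g'.$

(c) Compactness follows from (a), and $A_0^*-I$ is a Volterra operator. It remains to apply the analytic Fredholm
theorem to $A_{zp}.$

(d) By (a), the operator $(A_p^*)^{-1}-I=-(A_p^*-I)(A_p^*)^{-1}$ is bounded from $H$ to $W_2^1,$ and hence is compact
in $W_2^1.$ The same formula then shows that it maps $W_2^1$ to $W_2^2.$ $\hfill\Box$

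\medskip
The first assertion of the next lemma is the familiar unique determination of the potential near the endpoints (cf.\
\cite{BoY,DV}).

\medskip
{\bf Lemma 3. }{\it Let $p$ and $\tilde p$ be iso-bispectral. Then $f:=P_p-P_{\tilde p}=K_{\tilde p}-K_p$ vanishes
outside $(b,L-b).$ If, moreover, $p\in{\cal R}$ and $f$ vanishes outside $(b,3b),$ then $\tilde p=p.$}

\medskip
{\it Proof.} On $(0,L)\setminus(b,L-b),$ we have $W(p)=p+\eta K_p,$ and hence $f'-\eta f=0.$ Since $f(0)=f(L)=0,$ the
first assertion follows. If $u=\tilde p-p$ vanishes outside an interval of length $a,$ then $u(x_\mu)u(x_\nu)=0$ on
$\Omega_k$ for $\mu\ne\nu.$ Thus, $0=W(p+u)-W(p)=A_pu,$ and $u=0.$ $\hfill\Box$

\medskip
If $a\ge\pi/3,$ then $L-b\le3b,$ and we arrive at the following corollary.

\medskip
{\bf Corollary 1. }{\it Let $a\ge\pi/3$ and $h\in{\mathbb C}\cup\{\infty\}.$ Then every potential in the open dense set
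${\cal R}$ is determined by its two spectra.}

\bigskip
{\large\bf 5. Proof of Theorem 2}
\bigskip

By Corollary~1, we may assume that $a<\pi/3,$ i.e.\ $L>4b.$ We treat both parts together, putting
$$
W=W_h,\quad\Gamma=\omega\quad\text{in case (i)};\qquad
W=W_\infty,\quad\Gamma=T(\varphi_j,\psi_h)\big|_{\lambda=0}\quad\text{in case (ii)}.
$$
The symbols $\sigma,$ $\eta,$ $\kappa_k^g,$ $A_p,$ $C_p$ and ${\cal R}$ refer to this $W.$ By (\ref{char}) and the
proof of Lemma~1, the given spectra determine $W(p)$ and $\Gamma(p).$ In both cases, the latter pair determines
$\omega(p).$ Moreover, $\Gamma=\sum_{k\ge1}[\gamma_k],$ where $\gamma_k$ are polynomials vanishing on the faces
$d_\nu=0.$

We shall show that $\Gamma$ separates the local branches of $W^{-1}.$ For this purpose, we test its second differential
on rapidly oscillating functions. The general idea of extracting information from the singularities of a higher-order
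linearization is known from inverse problems for nonlinear equations (see, e.g., \cite{KLU}).

Let $n\in\{1,3\},$ and let ${\cal I}\subset(nb,L)$ be an open interval of length at most $b.$ The test functions are
\begin{equation}\label{Z}
Z_1(x)=\chi_1(x)e^{iNx},\quad Z_2(x)=\chi_2(x)e^{-iNx},\quad
\chi_1\in C_0^\infty({\cal I}-nb),\quad\chi_2\in C_0^\infty({\cal I}).
\end{equation}
As $N\to+\infty,$ they tend to zero weakly in $H,$ while $Z_1'=iNZ_1+O(1)$ and $Z_2'=-iNZ_2+O(1).$

\medskip
{\bf Lemma 4. }{\it Let $Q$ be the second differential at $p\in H$ of a functional $\sum_{k\ge1}[\theta_k],$ where
$\theta_1\in H$ and $\theta_k\in X_k^3$ for $k\ge2.$ Put
\begin{equation}\label{m}
m(x)=\sum_{k\ge2}\sum_{\mu=1}^{k-1}\int\partial_{\mu+1}\theta_k\big|_{x_\mu=x,\,x_{\mu+1}=x+a}
\prod_{\nu\ne\mu,\mu+1}p(x_\nu)\,dx_\nu,\quad 0<x<L-a,
\end{equation}
where the integrals are taken over the corresponding sections of $\overline\Omega_k,$ and put $m(x)=0$ for other~$x.$
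Then $m$ is continuous on $(0,L-a),$ and there is a compact operator $B$ in $H$ such that
\begin{equation}\label{Q}
Q(U',V')=-\la MU,V\ra+\la BU,V\ra,\quad MU(x):=m(x)U(x+a)+m(x-a)U(x-a),
\end{equation}
for all $U,V\in W_2^1$ vanishing at $0$ and $L.$ Moreover, $Q(Z_1'',Z_2'')=o(N)$ for the functions (\ref{Z}).}

\medskip
{\it Proof.} Continuity of $m$ follows by dominated convergence. The value $Q(U',V')$ is the sum, over $k\ge2$ and
$\mu\ne\nu,$ of the integrals of $\theta_kU'(x_\mu)V'(x_\nu)\Pi$ over $\Omega_k,$ where $\Pi$ is the product of the
values of $p$ at the remaining variables. Integration by parts in $x_\mu$ gives no boundary terms. A further
integration by parts in $x_\nu$ gives
\begin{equation}\label{int}
\int_{\Omega_k}\partial_\mu\partial_\nu\theta_k\,U(x_\mu)V(x_\nu)\,\Pi\,dx
\end{equation}
together with boundary terms containing $\partial_\mu\theta_k$ on the faces $d_{\nu-1}=0$ and $d_\nu=0.$ The integrals
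(\ref{int}) define a Hilbert--Schmidt operator $B.$ If the equation of a face does not involve $x_\mu,$ then
$\partial_\mu$ is tangent to it, and $\partial_\mu\theta_k=0$ there. So boundary terms survive only for
$\nu=\mu\pm1,$ on the face $|x_\nu-x_\mu|=a.$ Since $\partial_\mu\theta_k=-\partial_\nu\theta_k$ on this face, they add
up to $-\la MU,V\ra.$ This proves (\ref{Q}).

Now take $U=Z_1'$ and $V=Z_2'.$ If $Z_1(x)\ne0$ and $Z_2(t)\ne0,$ then $t-x\in(0,a)$ for $n=1,$ and $t-x\in(a,2a)$ for
$n=3.$ In the first case, $Q(Z_1'',Z_2'')=0.$ In the second case, only the integrals (\ref{int}) with $\nu=\mu+1$
remain. We integrate them by parts once more in $x_\mu.$ The interior term contains
$\partial_\mu^2\partial_\nu\theta_k\in L_2(\Omega_k).$ The only boundary term lies on the face $d_{\mu-1}=0,$ where
$\partial_\mu\partial_\nu\theta_k$ is bounded and $p(x_{\mu-1})=p(x_\mu-a).$ Hence,
$$
Q(Z_1'',Z_2'')=\iint\Theta(x,t)Z_1(x)Z_2'(t)\,dx\,dt
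$$
with a square-integrable kernel $\Theta$ independent of $N.$ This is $o(N),$ because $Z_1\to0$ weakly and
$\|Z_2'\|=O(N).$ $\hfill\Box$

\medskip
For $p\in{\cal R},$ introduce a function and a functional by
$$
\ell_p=(A_p^*)^{-1}\nabla\Gamma(p),\quad J_p(\cdot)=\Gamma(\cdot)-\la W(\cdot),\ell_p\ra.
$$
Then $p$ is a critical point of $J_p.$ By Lemma~2(a,d), $\ell_p\in W_2^2.$ By (\ref{reg}), the kernels
$\theta_k=\gamma_k-\kappa_k^{\ell_p},$ $k\ge2,$ of $J_p$ therefore belong to $X_k^3.$ Let $m_p$ be the function
(\ref{m}) for the functional $J_p$ at the point~$p.$

\medskip
{\bf Lemma 5. }{\it The set ${\cal G}$ of those $p\in{\cal R}$ for which $m_p(x)\ne0$ at all rational $x\in(0,L-a)$ is
dense in~$H.$}

\medskip
{\it Proof.} For $p=0,$ only $k=2$ contributes to (\ref{m}). Using (\ref{k2}) and the equation
$\ell_0(x)+\eta\int_0^x\ell_0(t)\,dt=\gamma_1(x),$ we get
$$
m_0(x)=\partial_2\gamma_2(x,x+a)-\gamma_1(x+b)+\gamma_1(b)-(1+\sigma)\ell_0(b).
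$$
In case (i), $\gamma_1=1,$ $\gamma_2=0$ and $\ell_0(x)=e^{-2hx},$ so $m_0(x)=-2e^{-ha}\ne0.$ In case (ii),
$\sigma=-1,$ and for $\lambda=0$ we have $\varphi_0(x)=L-x,$ $\varphi_1(x)=1,$ $\psi_h(x)=1+hx.$ Hence,
$$
m_0(x)=\varphi_j(x+a)\psi_h(x)-\varphi_j(x+b)\psi_h(x+b)+\varphi_j(b)\psi_h(b)=\varphi_j(a)\ne0.
$$

By Lemma~2(a), the map $p\mapsto\ell_p=\nabla\Gamma(p)-(A_p^*-I)\ell_p$ is analytic from ${\cal R}$ to $W_2^1.$ So,
for fixed $x,$ the value $m_p(x)$ is analytic in $p\in{\cal R}.$ For any $p\in H,$ the function $z\mapsto m_{zp}(x)$ is
analytic outside a closed discrete set and is nonzero at $z=0.$ It is therefore nonzero at points arbitrarily close to
$z=1.$ Thus, the set $\{p\in{\cal R}:m_p(x)\ne0\}$ is open and dense, and Baire's theorem applies. $\hfill\Box$

\medskip
The following lemma is the main step.

\medskip
{\bf Lemma 6. }{\it Let $O\subset{\cal R}$ be open, and let $\Phi:O\to{\cal R}$ be an analytic map such that
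$W\circ\Phi=W$ and $\Gamma\circ\Phi=\Gamma.$ Then $\Phi(p)=p$ for all $p\in O.$}

\medskip
{\it Proof.} By Lemma~5, it suffices to consider $p\in O\cap{\cal G}.$ Put $\tilde p=\Phi(p),$ $m=m_p$ and
$f=P_p-P_{\tilde p}.$ Note that $\omega\circ\Phi=\omega,$ so $f=K_{\tilde p}-K_p.$ Differentiating the identities
$W\circ\Phi=W$ and $\omega\circ\Phi=\omega,$ we see that $\Phi'(p)$ is invertible and
$$
\Phi'(p)^{-1}=I+D,\quad D=A_p^{-1}(A_{\tilde p}-A_p),\quad \la Du,1\ra=0\ \text{ for all }u\in H.
$$
Since $J_p\circ\Phi=J_p,$ the point $\tilde p$ is also critical for $J_p.$ Hence, the second differentials $Q$ and
$\tilde Q$ of $J_p$ at $p$ and $\tilde p$ satisfy
\begin{equation}\label{QQ}
\tilde Q(u,v)=Q(u+Du,v+Dv),\quad u,v\in H.
\end{equation}

We first find the principal part of $D.$ Consider the mutually transposed operators
$$
Ez(x)=f(x-b)z(x+b)+f(x+b)z(x-b),\quad E^*z(x)=f(x-a)z(x-b)+f(x+a)z(x+b).
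$$
Let $z\in H$ and $g(x)=\int_0^xz(t)\,dt.$ Since $D^*=(C_{\tilde p}-C_p)(A_p^*)^{-1},$ Lemma~2(b,d) gives
$(D^*g)''=-E^*z-B_1z$ with a compact operator $B_1$ in $H.$ For $\nu=1,2,$ put $Y_\nu(x)=\int_0^x(DZ_\nu'')(t)\,dt.$
This function vanishes at $0$ and $L,$ and
$$
\la Y_\nu,z\ra=-\la DZ_\nu'',g\ra=-\la Z_\nu,(D^*g)''\ra=\la EZ_\nu+B_1^*Z_\nu,z\ra.
$$
Therefore, $Y_\nu=EZ_\nu+o(1)$ in $H.$ In particular, $Y_\nu\to0$ weakly.

Substituting $u=Z_1''$ and $v=Z_2''$ into (\ref{QQ}), we get
$$
\tilde Q(Z_1'',Z_2'')-Q(Z_1'',Z_2'')=Q(Y_1',Z_2'')+Q(Z_1'',Y_2')+Q(Y_1',Y_2').
$$
By Lemma~4, applied at both $p$ and $\tilde p,$ the left-hand side is $o(N).$ On the right-hand side, we use
(\ref{Q}). The last summand is $O(1),$ and the terms containing the compact operator $B$ are $o(N).$ What remains is
$iN\la MEZ_1,Z_2\ra-iN\la MZ_1,EZ_2\ra+o(N).$ Thus,
\begin{equation}\label{lim}
\la(ME-E^*M)Z_1,Z_2\ra\to0,\quad N\to+\infty.
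\end{equation}

A direct calculation gives $(ME-E^*M)z(x)=\sum_{n=\pm1,\pm3}c_n(x)z(x-nb),$ where
\begin{align*}
c_1(x)&=m(x-2b)f(x-3b)-m(x-b)f(x+2b),\\
c_3(x)&=m(x-2b)f(x-b)-m(x-3b)f(x-2b).
\end{align*}
By the choice of supports in (\ref{Z}), the left-hand side of (\ref{lim}) equals
$$
e^{-iNnb}\int c_n(x)\chi_1(x-nb)\chi_2(x)\,dx.
$$
Since ${\cal I},$ $\chi_1$ and $\chi_2$ are arbitrary, $c_n=0$ a.e.\ on $(nb,L)$ for $n=1,3.$

Recall that $f$ is continuous and vanishes outside $(0,L),$ while $m$ is continuous on $(0,L-2b)$ and nonzero on a
dense subset of this interval. For $x\in(b,3b),$ the equality $c_1(x)=0$ reads $m(x-b)f(x+2b)=0.$ Hence, $f=0$ on
$(3b,5b).$ The equality $c_3=0$ means that
$$
m(t-b)f(t)=m(t-2b)f(t-b),\quad 2b<t<L-b.
$$
Moving to the right in steps of length $b,$ we conclude that $f=0$ on $(3b,L-b).$ By the first assertion of Lemma~3,
$f$ then vanishes outside $(b,3b).$ By the second one, $\tilde p=p.$ $\hfill\Box$

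\medskip
We can now finish the proof of Theorem~2. The Sard--Smale theorem \cite{Sm} says that the critical values of a
$C^\infty$ Fredholm map between separable Banach spaces form a set of the first category. By Lemma~2(c), it applies to
$W,$ whose set of critical values is $W(H\setminus{\cal R}).$ The map $W$ is continuous and open on the open dense set
${\cal R}.$ So the set
$$
{\cal N}_0=W^{-1}\big(W(H\setminus{\cal R})\big)
$$
is of the first category as well.

Cover ${\cal R}$ by countably many open sets $O_\nu\subset{\cal R},$ each mapped by $W$ biholomorphically onto an open
set. The analytic map $\Phi_\nu=(W|_{O_\nu})^{-1}\circ W$ is defined on the open set ${\cal R}\cap W^{-1}(W(O_\nu)),$
which has countably many connected components. On each component, the analytic function $\Gamma\circ\Phi_\nu-\Gamma$
either vanishes identically or has a nowhere dense zero set. Let ${\cal N}_1$ be the union of all these nowhere dense
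zero sets. The complement of ${\cal N}_0\cup{\cal N}_1$ contains a dense $G_\delta$-set.

Let $p\notin{\cal N}_0\cup{\cal N}_1,$ and let $\tilde p\in H$ satisfy $W(\tilde p)=W(p)$ and
$\Gamma(\tilde p)=\Gamma(p).$ Since $p\notin{\cal N}_0,$ both $p$ and $\tilde p$ are regular, and $\tilde p=\Phi_\nu(p)$
for some $\nu.$ Since $p\notin{\cal N}_1,$ we have $\Gamma\circ\Phi_\nu=\Gamma$ on the whole component containing $p.$
By Lemma~6, $\tilde p=p.$ $\hfill\Box$

\bigskip
{\large\bf 6. Proof of Theorem 3}
\bigskip

For $a\ge\pi/3,$ the assertion follows from Corollary~1. Let $a<\pi/3$ and $W=W_\infty.$ We start from an
iso-bispectral line $v_0+\alpha e$ of the kind found in \cite{DB1,DB3}. We perturb its distant points so that their
images under $W$ become small.

Since $L>4b,$ we can fix $\varepsilon\in(0,b)$ with $4b+\varepsilon<L.$ Consider the subspaces $H_1=L_2(b,3b)$ and
$H_2=L_2(3b,4b+\varepsilon)$ of $H.$ Both intervals have length at most $a.$ Hence, for $u\in H_1$ and $v\in H_2,$
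formulae (\ref{k2}) and (\ref{W}) give
\begin{equation}\label{bil}
W(u+v)=u+v+F(u,v),
\end{equation}
where $F(u,v)(x)=0$ for $x<b,$ and
\begin{equation}\label{F}
F(u,v)(x)=P_u(x-b)K_v(x+b)-\int_b^{3b}u(t)K_v(x+t+b)\,dt,\quad x>b.
\end{equation}

Let $v_0$ be equal to a constant $\tau>0$ on $(3b,3b+\varepsilon)$ and to zero elsewhere. The operator
$\Lambda u:=u+F(u,v_0)$ acts in $H_1$ by the formula
\begin{equation}\label{Lam}
\Lambda u(x)=\begin{cases}
u(x)-\tau M_0u(x),& x\in(b,b+\varepsilon),\\
u(x)+\tau(2b+\varepsilon-x)P_u(x-b),& x\in(2b,2b+\varepsilon),\\
u(x)&\text{elsewhere},
\end{cases}
\end{equation}
where $M_0$ is the self-adjoint integral operator in $L_2(b,b+\varepsilon)$ with the kernel
$\max\{2b+\varepsilon-x-t,0\}.$ The kernel of $M_0^2$ is strictly positive on the open square. By Jentzsch's theorem,
the largest eigenvalue of $M_0^2$ is then simple and has a positive eigenfunction $e_0.$ Consequently, $\|M_0\|$ is a
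simple eigenvalue of $M_0$ with the eigenfunction $e_0.$ Take $\tau=1/\|M_0\|$ and put
$$
e(x)=\begin{cases}
e_0(x),& x\in(b,b+\varepsilon),\\
-\tau(2b+\varepsilon-x)P_{e_0}(x-b),& x\in(2b,2b+\varepsilon),\\
0&\text{elsewhere}.
\end{cases}
$$
Then $\Lambda e=0,$ i.e.\ $F(e,v_0)=-e.$ By (\ref{Lam}) and the Fredholm alternative,
$\Lambda H_1=\{u\in H_1:\la u,e_0\ra=0\}.$ Since $\la e,e_0\ra>0,$ we have
\begin{equation}\label{split}
H_1=\Lambda H_1+{\mathbb C}e.
\end{equation}
Further, $W(e+v_0)=W(v_0),$ so $\omega(e)=0$ by Lemma~1. Thus, $P_e(x)=0$ for $x\ge2b+\varepsilon.$ Since $e<0$ on
$(2b,2b+\varepsilon),$ it follows that $P_e>0$ on that interval.

Let $c\in H_2.$ For $x>3b,$ the integral in (\ref{F}) vanishes. Hence, $v_0+F(e,c)=u_0+r,$ where $u_0\in H_1,$ while
$r$ vanishes outside $(3b,3b+\varepsilon)$ and
$$
r(x)=\tau+P_e(x-b)K_c(x+b),\quad 3b<x<3b+\varepsilon.
$$
Here $K_c$ can be any function in $C_0^\infty(4b,4b+\varepsilon),$ and the factor $P_e(x-b)$ is bounded and positive.
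So $\|r\|$ can be made arbitrarily small by the choice of $c.$

By (\ref{split}), there are $u\in H_1$ and $\beta\in{\mathbb C}$ with $\Lambda u-\beta e=-u_0.$ For $\alpha>0,$ put
$$
p_\alpha=\alpha e+u+v_0+\frac{\beta v_0+c}\alpha.
$$
As $\alpha\to\infty,$ we have $\|p_\alpha\|\to\infty,$ whereas (\ref{bil}) gives
$$
W(p_\alpha)=\alpha\Lambda e+\Lambda u+\beta F(e,v_0)+v_0+F(e,c)+O(\alpha^{-1})=r+O(\alpha^{-1}).
$$

Since $W(0)=0$ and $A_0=I,$ there is an open neighborhood $O\subset\{\|p\|<\delta\}$ of zero such that $W(O)$ is an
open neighborhood of zero. Choose $c$ so that $r\in W(O).$ Then the open set
$$
\tilde O=\{p\in H:\ \|p\|>1/\delta,\ W(p)\in W(O)\}
$$
contains $p_\alpha$ for large $\alpha.$ As ${\cal R}$ is open and dense, $W(\tilde O\cap{\cal R})$ is a nonempty open
subset of $W(O).$ Its preimage in $O$ is nonempty and open. By Lemma~1, each element of this preimage is iso-bispectral
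to an element of $\tilde O.$ Finally, every dense set meets this preimage, so the two spectra do not determine a
generic potential. $\hfill\Box$

\begin{thebibliography}{99}

\bibitem{B} Borg G. {\it Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946) 1--96.

\bibitem{Pik} Pikula M. {\it Determination of a Sturm--Liouville-type differential operator with retarded argument from
two spectra}, Mat. Vesnik 43 (1991) 159--171.

\bibitem{FY} Freiling G., Yurko V.A. {\it Inverse problems for Sturm--Liouville differential operators with a constant
delay}, Appl. Math. Lett. 25 (2012) 1999--2004.

\bibitem{BuY} Buterin S.A., Yurko V.A. {\it An inverse spectral problem for Sturm--Liouville operators with a large
constant delay}, Anal. Math. Phys. 9 (2019) 17--27.

\bibitem{BoY} Bondarenko N., Yurko V. {\it An inverse problem for Sturm--Liouville differential operators with deviating
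argument}, Appl. Math. Lett. 83 (2018) 140--144.

\bibitem{PVV} Pikula M., Vladi\v{c}i\'c V., Vojvodi\'c B. {\it Inverse spectral problems for Sturm--Liouville operators
with a constant delay less than half the length of the interval and Robin boundary conditions}, Results Math. 74 (2019)
Art.~45.

\bibitem{DV} Djuri\'c N., Vladi\v{c}i\'c V. {\it Incomplete inverse problem for Sturm--Liouville type differential
equation with constant delay}, Results Math. 74 (2019) Art.~161.

\bibitem{DB1} Djuri\'c N., Buterin S. {\it On an open question in recovering Sturm--Liouville-type operators with
delay}, Appl. Math. Lett. 113 (2021) 106862; arXiv:2009.02636.

\bibitem{DB2} Djuri\'c N., Buterin S. {\it On non-uniqueness of recovering Sturm--Liouville operators with delay},
Commun. Nonlinear Sci. Numer. Simul. 102 (2021) 105900; arXiv:2101.08557.

\bibitem{DB3} Djuri\'c N., Buterin S. {\it Iso-bispectral potentials for Sturm--Liouville-type operators with small
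delay}, Nonlinear Anal. Real World Appl. 63 (2022) 103390; arXiv:2102.08149.

\bibitem{BV} Buterin S., Vasilev S. {\it An inverse Sturm--Liouville-type problem with constant delay and non-zero
initial function}, arXiv:2304.05487 (2023).

\bibitem{DVo} Djuri\'c N., Vojvodi\'c B. {\it Inverse problem for Dirac operators with a small delay}, arXiv:2408.01229
(2024).

\bibitem{KLU} Kurylev Y., Lassas M., Uhlmann G. {\it Inverse problems for Lorentzian manifolds and non-linear hyperbolic
equations}, Invent. Math. 212 (2018) 781--857.

\bibitem{Sm} Smale S. {\it An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965) 861--866.

\end{thebibliography}

\end{document}
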